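\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\bbC{\mathbb C}\newcommand\bbR{\mathbb R}\newcommand\bbK{\mathbb K}
\newcommand\bbP{\mathbb P}\newcommand\bbV{\mathbb V}
\newcommand\cD{\mathcal D}\newcommand\cG{\mathcal G}\newcommand\cC{\mathcal C}
\newcommand\cT{\mathcal T}\newcommand\cI{\mathcal I}\newcommand\cJ{\mathcal J}
\newcommand\fa{\mathfrak a}\newcommand\fb{\mathfrak b}\newcommand\fc{\mathfrak c}
\newcommand\fe{\mathfrak e}\newcommand\ff{\mathfrak f}\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}\newcommand\fl{\mathfrak l}\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}\newcommand\fp{\mathfrak p}\newcommand\fs{\mathfrak s}
\newcommand\fsl{\mathfrak{sl}}\newcommand\fgl{\mathfrak{gl}}
\newcommand\hol{\mathfrak{hol}}\newcommand\heis{\mathfrak{heis}}
\newcommand\sfN{\mathsf N}\newcommand\sfD{\mathsf D}
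\newcommand\sfe{\mathsf e}\newcommand\sfn{\mathsf n}
\newcommand\bE{\mathbf E}\newcommand\bF{\mathbf F}\newcommand\bH{\mathbf H}
\newcommand\rJ{\mathrm J}\newcommand\rL{\mathrm L}\newcommand\rH{\mathrm H}
\newcommand\rF{\mathrm F}\newcommand\rS{\mathrm S}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\sym{sym}\DeclareMathOperator\ev{ev}
\DeclareMathOperator\ad{ad}\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Lie{Lie}\DeclareMathOperator\End{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Simply-transitive $(2,3,5)$-distributions]
{A classification of simply-transitive\\ $(2,3,5)$-distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
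Homogeneous $(2,3,5)$-distributions with non-trivial isotropy were classified by Cartan and later authors, with a complete Cartan-theoretic treatment due to The. We remove the hypothesis on the isotropy. We obtain: (i) the local classification of simply-transitive $(2,3,5)$-distributions over $\bbC$ and over $\bbR$, with the Cartan quartic of each model, and (ii) their infinitesimal holonomy, which is always the full Lie algebra of $G_2$. We then remove the hypothesis of homogeneity as well: near a generic point, a $(2,3,5)$-distribution with at least five symmetries is either homogeneous or belongs to Cartan's family $z'=(y'')^2+r(x)y^2$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to finish the local classification of homogeneous $(2,3,5)$-distributions and, more generally, of those admitting at least five symmetries. We work over $\bbK=\bbR$ (smooth category) or $\bbK=\bbC$ (holomorphic category).

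A rank 2 distribution $\cD$ on a 5-manifold $M$ has {\sl growth $(2,3,5)$} if, for a local frame $X_1,X_2$ of $\cD$, the vector fields
\begin{align}\label{E:frame}
X_1,\quad X_2,\quad X_3=[X_1,X_2],\quad X_4=[X_1,X_3],\quad X_5=[X_2,X_3]
\end{align}
frame $TM$. Put $\cD^2=\langle X_1,X_2,X_3\rangle$. Let $\sym(\cD)$ be the Lie algebra of germs, at a basepoint $o$, of vector fields preserving $\cD$. We call $\cD$ {\sl homogeneous} if the evaluation map $\ev_o:\sym(\cD)\to T_oM$ is onto. It is then {\sl simply-transitive} or {\sl multiply-transitive} according as the isotropy $\ker(\ev_o)$ is zero or not. Coordinate models will be written as Monge equations $z'=F(x,y,p,q,z)$, with $p=y'$ and $q=y''$, meaning $\cD=\langle\partial_x+p\partial_y+q\partial_p+F\partial_z,\partial_q\rangle$.

The basic invariant is the {\sl Cartan quartic} $\kappa_H$, a section of $S^4\cD^*$ which vanishes exactly for the flat model \cite{Car1910}. Its non-zero root types are $\sfN$ (a quadruple root), $\mathsf{III}$ (a triple root), $\sfD$ (two double roots), $\mathsf{II}$ (one double root) and $\mathsf I$ (simple roots). The earlier work closest to ours is as follows.
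\begin{enumerate}
\item Cartan \cite{Car1910} found the complex multiply-transitive models except for one, discovered by Strazzullo \cite{Str2009} and Doubrov--Govorov \cite{DG2013}. Real forms were studied by Willse \cite{Wil2019}. In \cite{The2022}, The proved completeness of the complex list, completed the real list, and computed the curvature and holonomy of all these models.
\item Examples with exactly five symmetries are known. Kruglikov--The \cite[\S5.2]{KT2017} give models of types $\mathsf I$ and $\mathsf{II}$, and report an unpublished result of Bryant that type $\mathsf{III}$ allows at most four symmetries. Agrachev--Nurowski \cite{AN2021} found a type $\sfD$ model with symmetry $\fsl(2,\bbR)\ltimes\bbR^2$.
\item Zhitomirskii has studied homogeneous distributions by normal forms, and through 2-planes in 5-dimensional Lie algebras, in talks \cite{Zhi2014,Zhi2021}. We know of no published classification of the simply-transitive case. We have not been able to compare our list with the slides \cite{Zhi2021}, which may overlap with Theorem \ref{T:main}.
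\end{enumerate}

Our results extend those of \cite{The2022} in the following ways.
\begin{itemize}
\item We classify all complex and real simply-transitive $(2,3,5)$-distributions, without redundancy (Theorems \ref{T:main} and \ref{T:real}). Over $\bbC$ there are one 2-parameter family, two 1-parameter families and two further models. Types $\sfN$ and $\mathsf{III}$ do not occur, and exactly four models have type $\sfD$.
\item All of them have full holonomy, so none has an Einstein metric in its Nurowski conformal class \cite{Nur2005} (Theorem \ref{T:hol}). This determines all homogeneous almost-Einstein $(2,3,5)$-distributions.
\item Without assuming homogeneity, we classify the $(2,3,5)$-distributions with at least five symmetries near generic points (Theorem \ref{T:intrans} and Corollary \ref{C:five}). Bryant's result follows.
\end{itemize}

Our models are presented Lie-theoretically, and we do not write out their normal Cartan connections. Instead we use a fourth order ODE along abnormal curves. That the Cartan quartic is an invariant of this ODE is due to Zelenko \cite{Zel2006}; see also \cite{DZ2013}. The same ODE detects almost-Einstein scales, which is closely related to the description of the almost-Einstein operator by Sagerschnig--Willse \cite{SW2017}.

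\section{Preliminaries on $(G_2,P_1)$}

\subsection{The Cartan geometry}
We use the notation of \cite[\S2]{The2022}. Thus $\fg=\Lie(G_2)=\fg_{-3}\oplus\dots\oplus\fg_3$ has root vectors $e_{st},f_{st}$ for the roots $\pm(s\alpha_1+t\alpha_2)$, and $\fg^i=\fg_{\geq i}$, $\fp=\fg^0$, $\fp_+=\fg^1$. The Borel subalgebra $\fb\subset\fp$ is the stabilizer of the line $\langle f_{10}\rangle\subset\fg/\fp$. Let $\fl=[\fg_0,\fg_0]\cong\fsl_2$, and let $\bbV=\langle v_1,\dots,v_7\rangle$ be the standard representation. We have
\begin{gather}
[f_{10},f_{01}]=-f_{11},\quad[f_{10},f_{11}]=-2f_{21},\quad[f_{10},f_{21}]=3f_{31},\quad[f_{10},f_{31}]=0,\label{E:br}\\
(f_{10}\cdot\tau)_7=-\tau_6,\qquad(f_{10}\cdot\tau)_6=0\qquad\text{for }\tau=\textstyle\sum\tau_iv_i\in\bbV.\label{E:rep}
\end{gather}
Every $(2,3,5)$-distribution is equivalent to a regular, normal Cartan geometry $(\cG\to M,\omega)$ of type $(G_2,P)$ \cite{CS2009}, with curvature $\kappa$. We use the following known facts.
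\begin{enumerate}
\item[(F1)] \cite[\S3.2, App.~A]{The2022} The curvature takes values in $\fl\oplus\fp_+$ and vanishes on $\fg^{-2}\times\fg^{-2}$. Its $\fl$-component on $\fg_{-1}\times\fg_{-3}$ is the Cartan quartic. In particular $\kappa(f_{10},f_{31})\equiv\kappa_H(f_{10})\,f_{01}$ mod $\fb$, for a fixed normalization of $\kappa_H$.
\item[(F2)] \cite{KT2017}, \cite[\S2.4]{The2022} On an open dense subset of $\{\kappa_H\neq0\}$, the isotropy acts faithfully on $\cD_o$ and annihilates $\kappa_H$. Hence it is zero in types $\mathsf I$ and $\mathsf{II}$, and has dimension at most one in types $\sfD$ and $\mathsf{III}$.
\item[(F3)] \cite[\S4, App.~B]{The2022} Non-flat multiply-transitive models have type $\sfN$ or $\sfD$. The complex type $\sfD$ models have symmetry $\fsl_2\times\fsl_2$, $\fsl_2\times\fe(2)$ or $\fe(3)$. Each of $\fsl_2\times\fe(2)$, $\fe(3)$ and $\fsl_2\ltimes\heis_3$ is the symmetry algebra of a homogeneous model whose isotropy has non-zero image in the quotient $\fsl_2$.
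\end{enumerate}

\subsection{Lie-theoretic descriptions}
A {\sl pair} $(\ff,D)$ is a 5-dimensional Lie algebra with a 2-plane $D=\langle X_1,X_2\rangle$ such that \eqref{E:frame} is a basis of $\ff$. It defines a left-invariant $(2,3,5)$-distribution on a Lie group $\mathsf F$ with Lie algebra $\ff$. We call the pair {\sl full} if this distribution has only five symmetries. Simply-transitive distributions up to local equivalence are the same as full pairs up to isomorphism. Symmetries of an analytic $(2,3,5)$-distribution are analytic, so a real pair is full if and only if its complexification is.

\begin{lemma}\label{L:extra}
\begin{enumerate}
\item[(a)] Suppose that $\tilde\ff=\ff\oplus\langle T\rangle$ is a Lie algebra containing $\ff$, that $[T,D]\subset D+\langle T\rangle$, and that $T$ acts non-trivially on $\tilde\ff/\langle T\rangle$. Then $(\ff,D)$ is not full. In particular, a pair with a 1-parameter group of automorphisms is not full.
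\item[(b)] If $F$ is a quadratic form in $(y,p,q)$ with coefficients depending on $x$, and $F_{qq}\neq0$, then $z'=F$ has at least six symmetries.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The distribution is $\tilde\ff$-invariant on the local homogeneous space of $(\tilde\ff,\langle T\rangle)$, and $T$ is a non-zero element of the isotropy. (b) Adding to $y$ a solution of the Euler--Lagrange equation of $F$ changes $F$ by a total derivative, which is absorbed into $z$. This gives four symmetries. Two more are $\partial_z$ and $y\partial_y+p\partial_p+q\partial_q+2z\partial_z$.
\end{proof}

\section{Abnormal curves and the Cartan quartic}

\subsection{Fourth order equations}
We recall some classical facts \cite{Wil1906}. Let $Y(t)$ be a vector-valued function whose first three derivatives, together with $Y$, are independent, and suppose that
\begin{align}\label{E:ODE}
Y^{(4)}+p_1Y^{(3)}+p_2\ddot Y+p_3\dot Y+p_4Y=0 .
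\end{align}
Put $m=-\frac14p_1$ and $\bar Y=e^{-\int m}Y$. Up to a constant, $\bar Y$ is unchanged when $Y$ is multiplied by a function. Substituting $\frac d{dt}+m$ for $\frac d{dt}$ in \eqref{E:ODE} gives its equation
\[
\bar Y^{(4)}+P_2\ddot{\bar Y}+P_3\dot{\bar Y}+P_4\bar Y=0,\qquad P_2=p_2+6\dot m-6m^2 .
\]
A change of parameter $t\mapsto\tilde t$ multiplies $\bar Y$ by $(d\tilde t/dt)^{3/2}$. The equation $\ddot\eta+\frac1{10}P_2\eta=0$ is invariant when $\eta$ is multiplied by $(d\tilde t/dt)^{1/2}$, and $P_2=0$ can be achieved locally. The condition $P_3=\dot P_2$ is invariant, and when it holds, so is $\Theta\,dt^4$, where
\begin{align}\label{E:Theta}
100\,\Theta=100P_4-30\ddot P_2-9P_2^2 .
\end{align}

\subsection{The equation along an abnormal curve}
Let $B\subset P$ be the Borel subgroup, so $\cG/B=\bbP(\cD)$. The subspace $\langle f_{10}\rangle\oplus\fb$ is a $B$-invariant subalgebra on which $\kappa$ vanishes. It therefore defines an integrable distribution on $\cG$ and a line field $\cC$ on $\bbP(\cD)$. The integral curves of $\cC$ are the tangent lifts of the {\sl abnormal curves} $\gamma(t)$ of $\cD$. Along such a curve, a dot denotes the Lie derivative on sections of $T\bbP(\cD)/\cC$.

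A {\sl parallel tractor} is a $P$-equivariant map $\tau:\cG\to\bbV$ with $d\tau+\omega\cdot\tau=0$. The $P$-modules $\bbV/\langle v_1,\dots,v_6\rangle$ and $\fg^{-2}/\fg^{-1}$ are isomorphic, so the component $\tau_7$ defines a section $\sigma$ of $\cD^2/\cD$, called an {\sl almost-Einstein scale} \cite{SW2017}. If $\sigma$ vanishes identically, then so does $\tau$, since $\bbV$ is irreducible.

\begin{prop}\label{P:abn}
Let $Y$ be a non-vanishing vertical vector field of $\bbP(\cD)\to M$ along the lift of $\gamma$. Then $Y$ satisfies an equation \eqref{E:ODE} with $P_3=\dot P_2$, and $\ddot Y$ projects to a generator of $\cD^2/\cD$. Moreover:
\begin{enumerate}
\item[(a)] $\Theta=6\,\kappa_H(\dot\gamma)$.
\item[(b)] If an almost-Einstein scale is written along $\gamma$ as $\sigma=\eta\,\ddot{\bar Y}$, then $\ddot\eta+\frac1{10}P_2\eta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
All assertions are independent of the choices of $t$ and $Y$. (Modulo $\bar Y$ and $\dot{\bar Y}$, a change of parameter multiplies $\ddot{\bar Y}$ by $(d\tilde t/dt)^{-1/2}$.) So we may take a flow line of $\xi=\omega^{-1}(f_{10})$, with $Y$ the projection of $\omega^{-1}(f_{01})$. We have $[\xi,\omega^{-1}(x)]=\omega^{-1}([f_{10},x]-\kappa(f_{10},x))$. By \eqref{E:br} and (F1), the first four derivatives of $Y$ correspond to
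\[
-f_{11},\qquad2f_{21},\qquad6f_{31},\qquad-6\kappa_H(f_{10})f_{01}\quad\bmod\fb .
\]
Thus $Y^{(4)}+6\kappa_H(\dot\gamma)Y=0$, which gives (a). Here $\bar Y=Y$, $P_2=0$ and $\eta=\frac12\tau_7$. By \eqref{E:rep}, $\xi\tau_7=\tau_6$ and $\xi\tau_6=0$, which gives (b).
\end{proof}

\subsection{The left-invariant case}
Given a pair $(\ff,D)$, put $v=X_1+sX_2$ and $U=[v,X_3]$. Define polynomials in $s$ by
\begin{align}\label{E:q}
[v,U]=[X_1,X_4]+2s[X_1,X_5]+s^2[X_2,X_5]=q_1v+q_2X_2+q_3X_3+q_4U-\varphi X_5 .
\end{align}
By invariance, $\cC$ is spanned by $v+\phi(s)\partial_s$ for some function $\phi$. For $Y=\partial_s$ we find, modulo $\cC$,
\[
\dot Y=-X_2-\phi'Y,\qquad\dot X_2=X_3,\qquad\dot X_3=U,\qquad\dot U=[v,U]+\phi X_5,\qquad v\equiv-\phi Y .
\]
The existence of \eqref{E:ODE} forces $\phi=\varphi$. Write $L=\frac d{dt}$, which acts on functions of $s$ as $\varphi\frac d{ds}$. Then \eqref{E:ODE} is $\cT Y=0$, where
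\begin{align}\label{E:T}
\framebox{$\cT=(L^3-q_4L^2-q_3L-q_2)(L+\varphi')-q_1\varphi$}
\end{align}
In particular $m=\frac14(q_4-\varphi')$ and $p_2=3\varphi\varphi''-q_4\varphi'-q_3$. By Proposition \ref{P:abn}, $\Theta(s)=6\kappa_H(X_1+sX_2)$.

\section{Simply-transitive complex $(2,3,5)$-distributions}\label{S:ST}

The models come from three constructions.
\begin{itemize}
\item Let $R$ be a 3-dimensional commutative, associative, unital algebra, and let $\eps\in R^*$ satisfy $\eps(1)=1$. Put $D=\ker\eps=\langle X_1,X_2\rangle$ and $\ff=D\oplus R$ (an external sum). Make $R$ an abelian ideal, and set $[v,r]=vr$ and $[X_1,X_2]=1\in R$. Up to isomorphism, this pair depends only on $(R,\eps)$.
\item For $k,\alpha\neq0$, let $\ff=\langle X_1,X_2,X_3,X_5,Z\rangle$ have the non-zero brackets
\begin{align}\label{E:Fk}
\begin{gathered}
{}[X_1,X_2]=X_3,\quad[X_1,X_3]=(1+k)X_3-kX_2+Z,\quad[X_1,X_5]=(1+k)X_5,\\
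[X_1,Z]=(2+k)Z,\quad[X_2,X_3]=X_5,\quad[X_2,X_5]=[X_3,X_5]=\alpha Z .
\end{gathered}
\end{align}
\item Let $\ff=\fsl_2\ltimes\bbK^2$, with a standard triple $\bE,\bH,\bF$ and a basis $e_\pm$ of $\bbK^2$ such that $\bE e_-=e_+$ and $\bF e_+=e_-$. Put
\begin{align}\label{E:S}
X_1=\bE+e_-,\qquad X_2=\bF+e_+ .
\end{align}
\end{itemize}

\begin{theorem}\label{T:main}
Up to local equivalence, the complex simply-transitive $(2,3,5)$-distributions and their root types are those of Table \ref{F:models}. The only redundancy is permutation of $(a,b,c)$. Two of them are locally equivalent if and only if their symmetry algebras are isomorphic.
\end{theorem}

\begin{table}[h]
\footnotesize
\[
\begin{array}{|c|l|c|l|}\hline
\text{Label}&\text{Data}&\text{Excluded}&\text{Root type ($\mathsf I$ if not stated)}\\\hline\hline
\rJ_{a,b,c}&
\begin{array}{@{}l@{}}R=\bbC^3,\quad a+b+c=4,\\ \eps=(a-1,b-1,c-1)\end{array}&
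\begin{array}{@{}c@{}}abc=0,\\ \{\frac32,\frac32,1\}\end{array}&
\begin{array}{@{}l@{}}\sfD\text{ for }\{\frac43,\frac43,\frac43\}\text{ and }\{\frac52,\frac52,-1\};\\
\text{otherwise $\mathsf{II}$ if one of $a,b,c$ is $\frac32$ or $\frac52$,}\\
\text{or if }171abc+960=256(ab+bc+ca)\end{array}\\\hline
\rL_a&
\begin{array}{@{}l@{}}R=\bbC\times\bbC[\sfn]/(\sfn^2),\ \sfe=(1,0),\\ \eps(\sfe)=a-1,\quad\eps(\sfn)=1\end{array}&
a=0&\mathsf{II}\text{ for }a=\frac32,\frac52,\frac{256}{171}\\\hline
\rH&\begin{array}{@{}l@{}}R=\bbC[\sfn]/(\sfn^3),\\ \eps(\sfn)=0,\quad\eps(\sfn^2)=-1\end{array}&\cdot&\mathsf I\\\hline
\rF_k&\text{\eqref{E:Fk} with }\alpha=1&k=0,-1,-2,3&\sfD\text{ for }k=\frac13;\quad\mathsf{II}\text{ for }k=-5,-\frac3{19}\\\hline
\rS&\text{\eqref{E:S}}&\cdot&\sfD\\\hline
\end{array}
\]
\caption{Complex simply-transitive $(2,3,5)$-distributions}
\label{F:models}
\end{table}

The proof has three stages. In \S\ref{S:nonsolv} and \S\ref{S:solv} we show that a full pair is given by the data in Table \ref{F:models}, where for the moment only $k=0$ is excluded. In \S\ref{S:roots} we compute the quartics. In \S\ref{S:full} we decide which of these pairs are full.

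\subsection{Non-solvable algebras}\label{S:nonsolv}
By the Levi decomposition, $\ff$ is either $\fsl_2\times\fa$ with $\dim\fa=2$, or $\fsl_2\ltimes\bbC^2$.

\begin{lemma}
No pair with $\ff=\fsl_2\times\fa$ is full.
\end{lemma}

\begin{proof}
We show that it describes two surfaces of constant curvature rolling on each other. Since $D$ generates $\ff$, it is the graph of a linear map $\Phi:\fa\to\fsl_2$. Regard $\Phi$ as a left-invariant connection form on a group $A$ with Lie algebra $\fa$, so that $\cD$ is given by $g^{-1}dg=\Phi$ on $SL_2\times A$. For a basis $a_1,a_2$ of $\fa$, its curvature is $K=[\Phi a_1,\Phi a_2]-\Phi[a_1,a_2]$. The growth condition says that $K,[\Phi a_1,K],[\Phi a_2,K]$ span $\fsl_2$. Since $[\fsl_2,K]=K^\perp$, the vector $K$ is not null.

Write $\Phi=\iota+\varpi K$, with $\iota$ valued in $K^\perp$. Then $\iota:\fa\to K^\perp$ is an isomorphism. The $K^\perp$-component of the curvature vanishes, i.e.\ $d\iota+[\varpi K,\iota]=0$. So $\varpi K$ is the Levi-Civita connection of the left-invariant metric on $A$ defined by $\iota$. This metric has constant curvature, hence a 3-dimensional local isometry group. An isometry $\psi$ satisfies $\psi^*\Phi=h^{-1}\Phi h+h^{-1}dh$ for some $h:A\to\exp\langle K\rangle$, and then $(g,x)\mapsto(gh(x),\psi(x))$ preserves $\cD$. Together with $\fsl_2$, this gives six symmetries.
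\end{proof}

\begin{lemma}\label{L:S}
Every pair with $\ff=\fsl_2\ltimes\bbC^2$ is isomorphic to $\rS$.
\end{lemma}

\begin{proof}
The projection $\Pi$ of $D$ to $\fsl_2$ generates $\fsl_2$. So it is a non-degenerate plane, and we may take $\Pi=\langle\bE,\bF\rangle$. Conjugating by a translation, we arrange $X_1=\bE+\beta_1e_-$ and $X_2=\bF+\beta_2e_+$. Then $X_3=\bH$, $X_4=-2\bE+\beta_1e_-$ and $X_5=2\bF-\beta_2e_+$, so the growth condition is $\beta_1\beta_2\neq0$. The matrix $\operatorname{diag}(d_1,d_2)\in GL_2$ changes $(\beta_1,\beta_2)$ to $(\beta_1d_2^2/d_1,\beta_2d_1^2/d_2)$. This action on $(\bbK^\times)^2$ is transitive, for $\bbK=\bbR$ as well as $\bbC$.
\end{proof}

\subsection{Solvable algebras}\label{S:solv}
Now $\fn=[\ff,\ff]$ is nilpotent and contains $X_3,X_4,X_5$, so it has dimension 3 or 4. If $\dim\fn=4$, choose $X_2\in D\cap\fn$. Then $0\neq X_5\in[\fn,\fn]$, so $\fn$ is not abelian. This leaves four cases.

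\subsubsection{$\fn$ is abelian of dimension 3}
The operators $\ad X_1,\ad X_2$ commute on $\fn$, and $X_3$ is a cyclic vector for the unital algebra $R\subset\End(\fn)$ that they generate. So $r\mapsto rX_3$ identifies $R$ with $\fn$, and $1,\ad X_1,\ad X_2$ is a basis of $R$. The pair thus comes from $(R,\eps)$, where $\ker\eps=\ad(\ff)|_\fn$. Note that $(R,\eps)$ is determined by $\ff$ alone. There are four algebras $R$.
\begin{itemize}
\item $R=\bbC^3$ gives $\rJ_{a,b,c}$, up to permutations.
\item $R=\bbC\times\bbC[\sfn]/(\sfn^2)$ has the automorphisms $\sfn\mapsto\lambda\sfn$. They preserve $\eps$ if $\eps(\sfn)=0$. Otherwise we obtain $\rL_a$.
\item $R=\bbC[\sfn]/(\sfn^3)$ has the automorphisms $\sfn\mapsto\lambda\sfn+\mu\sfn^2$. Those with $\lambda=1$ preserve $\eps$ if $\eps(\sfn^2)=0$. Otherwise we obtain $\rH$.
\item $R=\bbC[\sfn_1,\sfn_2]/(\sfn_1,\sfn_2)^2$ has automorphism group $GL_2$, in which $\eps$ has a stabilizer of positive dimension.
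\end{itemize}
The discarded pairs are not full, by Lemma \ref{L:extra}(a).

\subsubsection{$\fn\cong\heis_3$}
We show that the pair is not full. The centre $\fc$ of $\fn$ is an ideal of $\ff$, so $X_3\notin\fc$. Choose $X_2$ in the kernel of the map $D\to\fn/(\langle X_3\rangle+\fc)$, $v\mapsto[v,X_3]$. Then $X_5=\mu X_3+Z$, where $Z$ spans $\fc$. On $\fn/\fc=\langle X_3,X_4\rangle$ the operators $\ad X_1,\ad X_2$ commute, so $\ad X_2=\mu$ there. A derivation of $\fn$ acts on $\fc$ by its trace on $\fn/\fc$. Using the Jacobi identity, we obtain constants $\tau,\delta,e$ with
\begin{gather*}
[X_1,X_4]=\tau X_4-\delta X_3+eZ,\qquad[X_1,Z]=\tau Z,\qquad[X_2,Z]=2\mu Z,\\
[X_2,X_4]=\mu X_4+\tau Z,\qquad[X_3,X_4]=\nu Z,\qquad\nu:=\delta-\mu e\neq0 .
\end{gather*}

\framebox{$\mu=0$}: The substitution $X_1\mapsto X_1+tX_2$ changes $e$ to $e+t\tau$ and fixes the other constants. If $\tau=0$, it is an automorphism. Otherwise we normalize $e=0$, and then $X_2\mapsto\lambda X_2$ is an automorphism.

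\framebox{$\mu\neq0$}: Rescaling $X_2$ and adding a multiple of it to $X_1$, we normalize $\mu=1$ and $\tau=0$. Choose $\beta$ with $\beta^2=-e$. Adjoin to $\ff$ an element $N$ with $[X_1,N]=\beta N$, $[X_2,N]=N$ and $[\fn,N]=0$. Put $T=\nu X_2+N+\beta X_3+X_4-\beta Z$. Then
\[
[X_1,T]=\beta(T-\nu X_2),\qquad[X_2,T]=T-\nu X_2 ,
\]
so Lemma \ref{L:extra}(a) applies.

\subsubsection{$\fn\cong\heis_3\times\bbC$}
Here $[\fn,\fn]=\langle X_5\rangle$, and the centre of $\fn$ is spanned by $X_5$ and a unique element $Z=X_4-\tau X_3+\delta X_2$. We have $[X_1,X_5]=[X_2,X_4]=\tau X_5$ and $[X_1,Z]=\theta Z+eX_5$, and the constants $\tau,\delta,\theta,e$ determine the pair. The substitution $X_1\mapsto X_1+tX_2$ changes only $e$, to $e+t(\tau-\theta)$. As in the case $\mu=0$ above, the pair has a 1-parameter group of automorphisms, so it is not full.

\subsubsection{$\fn$ is filiform of dimension 4}\label{S:fil}
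Now $X_2,X_3$ is a basis of $\fn/[\fn,\fn]$, and $[\fn,\fn]$ is the direct sum of $\langle X_5\rangle$ and the centre of $\fn$. After adding a unique multiple of $X_2$ to $X_1$, we have $X_4=\tau X_3-\delta X_2+Z$, where $Z$ spans the centre. Since $\fn=[\ff,\ff]$, the operator $\ad X_1$ is invertible on $\fn/[\fn,\fn]$, so $\delta\neq0$. We have $[X_1,X_5]=[X_2,X_4]=\tau X_5$. Write
\[
[X_2,X_5]=\alpha Z,\qquad[X_3,X_5]=\beta Z,\qquad[X_1,Z]=(\tau+\rho)Z,\qquad(\alpha,\beta)\neq(0,0).
\]
Applying $\ad X_1$ to the first two relations gives $\beta=\rho\alpha$ and $\rho\beta=\tau\beta-\delta\alpha$. Hence $\alpha\neq0$ and $\rho^2-\tau\rho+\delta=0$, so $\rho\neq0$. Rescale $X_1$ so that $\rho=1$. With $k=\delta$ we obtain \eqref{E:Fk}. The only remaining freedom is $X_2\mapsto\lambda X_2$, which multiplies $\alpha$ by $\lambda^2$. This gives $\rF_k$.

The Lie algebra $\ff$ determines $k$. Indeed, up to a common factor, $\ff/\fn$ has weights $1,k$ on $\fn/[\fn,\fn]$ and weight $2+k$ on the centre of $\fn$. It follows that each pair in Table \ref{F:models}, with only $k=0$ excluded, is determined by its Lie algebra.

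\subsection{Root types}\label{S:roots}

\subsubsection{The models $\rJ,\rL,\rH$}
Define $r=r(s)\in R$ and functions $\varphi,h$ by
\begin{align}\label{E:h}
\begin{array}{|c|c|c|c|}\hline
&r&\varphi&h:=(\varphi'+\eps(r))/\varphi\\\hline\hline
\rJ_{a,b,c}&(s-1,s,0)&s(s-1)&a/s+b/(s-1)\\
\rL_a&\sfe+s\sfn&s&a/s+1\\
\rH&\sfn+s\sfn^2&-1&s\\\hline
\end{array}
\end{align}
(The labels record that $\exp\int h$ is a weight of Jacobi, Laguerre or Hermite type.) In each case $r^2=\varphi'r-\varphi r'$. Write $\epsilon=\eps(r)$ and take $v=r-\epsilon$, so that $X_2=v'$. Then
\[
v^2=(\varphi'\epsilon-\varphi\epsilon'-\epsilon^2)+(\varphi'-2\epsilon)v-\varphi v' .
\]
Comparing with \eqref{E:q}, the two meanings of $\varphi$ agree, $q_1=q_2=0$, and $L^2-q_4L-q_3=\varphi^2(\partial_s+\epsilon/\varphi)^2$. Since $L(L+\varphi')=\varphi\,\partial_s^2\circ\varphi$, we get
\begin{align}\label{E:beam}
\cT=\varphi^3(\partial_s+h)^2\partial_s^2\circ\varphi .
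\end{align}
Use $s$ as the parameter and $\varphi Y$ in place of $Y$. Then
\begin{align}\label{E:P2h}
m=-\tfrac12h,\qquad P_2=-2h'-\tfrac12h^2,\qquad P_4=-\tfrac12h'''+\tfrac14h'^2+\tfrac12h^2h'+\tfrac1{16}h^4 .
\end{align}
By \eqref{E:Theta} and $ds=\varphi\,dt$, the quartic in the original parameter $t$ is
\[
100\,\Theta=\varphi^4\left(10h'''+30hh''+19h'^2+32h^2h'+4h^4\right).
\]
Put $\pi(a)=(2a-3)(2a-5)$ and $(x,y)=(s-1,s)$. Then $100\,\Theta$ equals
\begin{align*}
\rJ_{a,b,c}:\quad&a(a-4)\pi(a)x^4+4ab\,\pi(a)x^3y+2ab(12ab-16a-16b+19)x^2y^2\\
&\qquad+4ab\,\pi(b)xy^3+b(b-4)\pi(b)y^4,\\
\rL_a:\quad&a(a-4)\pi(a)+4a\pi(a)s+8a(3a-4)s^2+16as^3+4s^4,\\
\rH:\quad&19+32s^2+4s^4 .
\end{align*}
A binary quartic with coefficients $(A_0,4A_1,6A_2,4A_3,A_4)$ has the invariants
\[
\cI=A_0A_4-4A_1A_3+3A_2^2,\qquad\cJ=A_0A_2A_4+2A_1A_2A_3-A_0A_3^2-A_1^2A_4-A_2^3 .
\]
It has a root of multiplicity at least three if and only if $\cI=\cJ=0$. Its discriminant $\Delta=\cI^3-27\cJ^2$ has vanishing differential at quartics of type $\sfD$. Define
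\[
(u,w)=\big(abc,\,15-4(ab+bc+ca)\big),\qquad(-a,4),\qquad(1,0)
\]
for $\rJ_{a,b,c}$, $\rL_a$, $\rH$ respectively. Expanding, we find in all three cases
\begin{gather*}
3\cI=4u(121u+45w),\qquad27\cJ=u^2(6848u+2565w),\\
\Delta=225\,u^3(8u+3w)(8u+5w)(171u+64w).
\end{gather*}

Assume $u\neq0$. Since $57\cdot121\neq6848$, the invariants $\cI,\cJ$ do not both vanish, so the type is $\mathsf I$, $\mathsf{II}$ or $\sfD$. Also, at most one of the last three factors of $\Delta$ vanishes. For $\rH$ we have $\Delta\neq0$. For $\rL_a$, the non-zero roots $a=\frac32,\frac52,\frac{256}{171}$ of $\Delta$ are simple, so they give type $\mathsf{II}$.

For $\rJ_{a,b,c}$, put $Q_\lambda=(a-\lambda)(b-\lambda)(c-\lambda)$. The three factors are
\[
8Q_{3/2},\qquad8Q_{5/2},\qquad171\,Q_{256/171}+\tfrac{28^3}{171^2}.
\]
For $\lambda\neq\frac43$, the critical points of $Q_\lambda$ on the plane $a+b+c=4$ are $(\frac43,\frac43,\frac43)$ and the points where two of its factors vanish. So type $\sfD$ can occur only for $\{\frac32,\frac32,1\}$, $\{\frac52,\frac52,-1\}$ and $\{\frac43,\frac43,\frac43\}$. It does occur there: taking $a=b$, the quartics are
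\[
-9x^2y^2,\qquad175x^2y^2,\qquad-\tfrac{224}{81}(x^2-xy+y^2)^2 .
\]

\subsubsection{The models $\rF_k$}
Put $\lambda=\alpha s^2$ and $K=2+k+\lambda$. From \eqref{E:Fk} and \eqref{E:q},
\[
q_1=0,\quad q_2=kK,\quad q_3=-k-(1+k)K,\quad q_4=1+k+K,\quad\varphi=s(1+\lambda).
\]
Hence $\cT=(L-K)(L-1)(L-k)(L+1+3\lambda)$, with $\dot\lambda=2\lambda(1+\lambda)$ and $m=\frac12(1+k-\lambda)$. Substituting $L+m$ for $L$ gives
\[
\left(L-\tfrac{3+k+3\lambda}2\right)\left(L-\tfrac{1-k+\lambda}2\right)\left(L+\tfrac{1-k-\lambda}2\right)\left(L+\tfrac{3+k+5\lambda}2\right),
\]
from which
\begin{align}
P_2&=-\tfrac12(k^2+2k+5)+2(3-k)\lambda+\tfrac{15}2\lambda^2,\label{E:P2F}\\
P_4&=\tfrac{(3+k)^2(1-k)^2}{16}+\tfrac{(9-k^2)(1-k)}2\lambda+\tfrac{459-90k-k^2}8\lambda^2+\tfrac{225-15k}2\lambda^3+\tfrac{945}{16}\lambda^4,\notag\\
100\,\Theta&=(k-3)\left(4k(k+2)(k+5+8\lambda)+(19k+3)\lambda^2\right).\notag
\end{align}
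As a quadratic in $\lambda$, the last factor has discriminant $240k(k+2)(k+1)(3k-1)$. So the model is flat for $k=3$. It has type $\sfN$ for $k=-2$, type $\sfD$ for $k=-1,\frac13$, type $\mathsf{II}$ for $k=-5,-\frac3{19}$, and type $\mathsf I$ otherwise.

\subsubsection{The model $\rS$}
We have $[X_1,X_4]=2X_2-X_5$, $[X_1,X_5]=2X_3$ and $[X_2,X_5]=-2X_1-X_4$. Hence $(q_1,q_2,q_3,q_4)=(-2s^2,2+2s^3,4s,-s^2)$ and $\varphi=1-s^3$, so that
\begin{align}\label{E:P2S}
m=\tfrac12s^2,\qquad P_2=-16s+\tfrac{15}2s^4 .
\end{align}
If $\zeta^3=1$, then $(X_1,X_2)\mapsto(\zeta X_1,\zeta^{-1}X_2)$ extends to an automorphism, so $\Theta$ is a multiple of $s^2$. Along the abnormal curve $s\equiv1$ we have $\cT=(L+1)(L^2-4)(L-3)$, so $P_2=-\frac{17}2$ and $P_4=\frac{225}{16}$ there. Thus $100\,\Theta=756s^2$, which has type $\sfD$.

\subsection{The full symmetry algebra}\label{S:full}
We first match some of the pairs with coordinate models.

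\begin{example}\label{X:Monge}
Let $\ell\neq0,1$. The equation $z'=x^nq^\ell$ has the symmetries $\partial_y$, $x\partial_y+\partial_p$, $\partial_z$ and
\[
S_1=y\partial_y+p\partial_p+q\partial_q+\ell z\partial_z,\qquad S_2=x\partial_x-p\partial_p-2q\partial_q+(n+1-2\ell)z\partial_z .
\]
They are independent where $xq\neq0$. The first three span the derived algebra, on which $-\ad S_1$ and $-\ad S_2$ act by $(1,1,\ell)$ and $(0,-1,n+1-2\ell)$. These vectors span $\ker\eps$, so we obtain $\rJ_{a,b,c}$ with $a=\frac n{\ell-1}$ and $c=\frac{\ell-2}{\ell-1}$. For $z'=e^xq^\ell$, replace $S_2$ by $\partial_x+z\partial_z$. Then $\ker\eps=\langle1+(\ell-1)\sfe,\,\sfe-\sfn\rangle$, which gives $\rL_a$ with $a=\frac{\ell-2}{\ell-1}$.

Similarly, for $k\neq0,\pm1$, the model $\rF_k$ is $z'=y+q^{(k+1)/(k-1)}$. Here $\ff$ is spanned by $\partial_x$, $\partial_z$, $\partial_y+x\partial_z$, $x\partial_y+\partial_p+\frac12x^2\partial_z$ and the scaling under which $x,y,z$ have weights $1,k+1,k+2$.
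\end{example}

\begin{proof}[Proof of Theorem \ref{T:main}]
It remains to decide which of the pairs are full.

Taking $\ell=2$ in Example \ref{X:Monge} gives every $\rJ_{a,b,0}$ and $\rL_0$. These are not full, by Lemma \ref{L:extra}(b). The pair $\rF_3$ is flat.

Next consider the three models with symmetry $\fsl_2\times\fe(2)$, $\fe(3)$ and $\fsl_2\ltimes\heis_3$ from (F3). In each, choose a Borel subalgebra of the quotient $\fsl_2$ that does not contain the image of the isotropy. Its preimage $\ff$ is solvable, 5-dimensional and transitive, so it defines a pair that is not full. We identify this pair from $\ff$, using \S\ref{S:solv}.
\begin{itemize}
\item For $\fsl_2\times\fe(2)$, the derived algebra is abelian and $\ker\eps=\langle(1,-1,0),(0,0,1)\rangle\subset\bbC^3$. This is $\rJ_{3/2,3/2,1}$.
\item For $\fe(3)$, the derived algebra $\fn$ is filiform, with weights $1,-1$ on $\fn/[\fn,\fn]$ and $1$ on the centre. This is $\rF_{-1}$.
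\item For $\fsl_2\ltimes\heis_3$, it is filiform with weights $1,-2$ and $0$. This is $\rF_{-2}$.
\end{itemize}
So the excluded values in Table \ref{F:models} do not give full pairs.

By \S\ref{S:roots}, all remaining pairs have type $\mathsf I$, $\mathsf{II}$ or $\sfD$. Those of type $\mathsf I$ or $\mathsf{II}$ are full by (F2). If a type $\sfD$ pair is not full, then by (F3) $\ff$ embeds in $\fsl_2\times\fsl_2$, $\fsl_2\times\fe(2)$ or $\fe(3)$. A solvable 5-dimensional subalgebra of one of these must be the preimage of a Borel subalgebra in the second or third, and those pairs have been excluded. Finally, $\fsl_2\ltimes\bbC^2$ embeds in none of the three, because under any $\fsl_2$-subalgebra they decompose into irreducible modules of odd dimension.
\end{proof}

\section{Real forms}

\begin{theorem}\label{T:real}
Up to local equivalence, the real simply-transitive $(2,3,5)$-distributions are the following, with the same excluded values as in Table \ref{F:models}:
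\[
\begin{array}{|c|l|}\hline
\text{Complex model}&\text{Inequivalent real forms}\\\hline\hline
\rJ_{a,b,c}&R=\bbR^3,\text{ with }a,b,c\in\bbR\text{ up to permutation};\\
&R=\bbC\times\bbR,\text{ with }b=\bar a,\ c\in\bbR,\text{ up to }a\mapsto\bar a\\\hline
\rL_a&R=\bbR\times\bbR[\sfn]/(\sfn^2),\text{ with }a\in\bbR\\\hline
\rH&R=\bbR[\sfn]/(\sfn^3),\text{ with }\eps(\sfn)=0,\ \eps(\sfn^2)=\pm1\\\hline
\rF_k&\text{\eqref{E:Fk} with }k\in\bbR,\ \alpha=\pm1\\\hline
\rS&\text{two forms, given by \eqref{E:S} and by \eqref{E:ell} with }\beta=1\\\hline
\end{array}
\]
\end{theorem}

\begin{proof}
A real pair is full exactly when its complexification occurs in Table \ref{F:models}. If $[\ff,\ff]$ is abelian, the reduction to $(R,\eps)$ is valid over $\bbR$. The real forms of the three relevant algebras $R$ are those listed, and we normalize $\eps$ by the same automorphisms as before. The only new invariant is the sign of $\eps(\sfn^2)$. The argument of \S\ref{S:fil} is also valid over $\bbR$, and leaves $k$ and the sign of $\alpha$ as the invariants.

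For $\ff=\fsl(2,\bbR)\ltimes\bbR^2$, the Killing form on the plane $\Pi$ is either indefinite or definite. The indefinite case is covered by the proof of Lemma \ref{L:S}. In the definite case, identify $\bbR^2$ with $\bbC$ so that $\Pi$ consists of the maps $z\mapsto u\bar z$, $u\in\bbC$. Then $D$ is the graph of a real-linear map $\Pi\to\bbC$. Translations change this map by an arbitrary complex-linear one, so we may assume that $D$ consists of the affine vector fields
\begin{align}\label{E:ell}
\dot z=u\bar z+\beta\bar u,\qquad u\in\bbC .
\end{align}
Complexifying as in Lemma \ref{L:S}, the growth condition is $\beta\neq0$. The map $z\mapsto\lambda z$ multiplies $\beta$ by $\lambda^2/\bar\lambda$, so we may normalize $\beta=1$.
\end{proof}

The quartic of \eqref{E:ell} has no real roots, so this is the model of \cite{AN2021}.

\section{Holonomy and almost-Einstein $(2,3,5)$-distributions}

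For a pair $(\ff,D)$, the Cartan bundle is $\mathsf F\times P$. On $\mathsf F\times\{1\}$, the connection is the Maurer--Cartan form followed by a linear map $j:\ff\to\fg$ with $j(\ff)\oplus\fp=\fg$. The curvature is $\kappa(x,y)=[jx,jy]-j[x,y]$, and we are free to replace $j$ by $\Ad_p\circ j$ for $p\in P$. The infinitesimal holonomy $\hol$ is a subalgebra of $\fg$. It is the smallest subspace that contains the values of $\kappa$ and is stable under $\ad j(\ff)$ \cite{Ham2007}. It annihilates the value of any parallel tractor.

\begin{theorem}\label{T:hol}
Every real or complex simply-transitive $(2,3,5)$-distribution has $\hol=\fg$. In particular, it has no non-zero almost-Einstein scale.
\end{theorem}

We may work over $\bbC$. The first step reduces the problem to a Riccati equation.

\begin{lemma}\label{L:hol}
Let $(\ff,D)$ be a pair of type $\mathsf I$, $\mathsf{II}$ or $\sfD$ with $\hol\neq\fg$. Then there are a character $\chi$ of $\ff$ and an almost-Einstein scale $\sigma_0X_3\neq0$ such that $X(\sigma_0)=\chi(X)\sigma_0$ for all $X\in\ff$.
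\end{lemma}

\begin{proof}
Identify $\fl$ with the binary quadratics. By (F1) and $\fl$-equivariance, the $\fl$-components of $\kappa(\fg_{-1},\fg_{-3})$ span the second partial derivatives of $\kappa_H$. A proper subalgebra of $\fl$ consists of quadratics with a common root, and $\kappa_H$ has no triple root. So $\hol\cap(\fl\oplus\fp_+)$ projects onto $\fl$. By the Levi--Malcev theorem we may assume, after conjugating by $\exp\fp_+$, that $\fl\subset\hol$.

Let $\fm$ be the normalizer of $\hol$. It contains $\hol$ and $j(\ff)$, so $\fm+\fp=\fg$. Since $\fg$ is simple, $\fm\neq\fg$. Let $\fl'\cong\fsl_2$ be the centralizer of $\fl$, and recall that
\[
\fg=\fl\oplus\fl'\oplus(\bbC^2\otimes S^3\bbC^2).
\]
The last summand generates $\fg$. For a cubic $u$, the bracket of $\bbC^2\otimes u$ with itself is spanned by the Hessian of $u$, viewed in $\fl'\cong S^2\bbC^2$. As $\fm$ is an $\fl$-module, $\fm=\fl\oplus\fk\oplus(\bbC^2\otimes W)$. Here $\fk\subset\fl'$ is a subalgebra, and $W\neq S^3\bbC^2$ is a $\fk$-invariant space of cubics whose Hessians lie in $\fk$. From $\fm+\fp=\fg$ we get $\fk\neq0$ and $\dim W\geq2$. The Hessians of $x^2y$ and $xy^2$ are multiples of $x^2$ and $y^2$, which are nilpotent and generate $\fl'$. Up to conjugacy there are two cases.
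\begin{itemize}
\item \underline{$\fk$ contains $x\partial_y$}: Then $W$ is $\langle x^3,x^2y\rangle$ or $\langle x^3,x^2y,xy^2\rangle$. The latter gives $\fk=\fl'$, which does not preserve $W$. In the former case, $\fm$ lies in a conjugate of $\fp$.
\item \underline{$\fk$ is a Cartan subalgebra}: Then $W$ is spanned by monomials, so $W=\langle x^3,y^3\rangle$. Thus $\fm$ is conjugate to the subalgebra $\fsl_3$ generated by the long root vectors.
\end{itemize}
In both cases $\fm$ preserves a line $\langle\tau_0\rangle\subset\bbV$. The values of $\kappa$ lie in $\fl\oplus(\fm\cap\fp_+)$. They annihilate $\tau_0$, because $\fl$ is perfect and $\fp_+$ acts nilpotently. So $j(X)\tau_0=-\chi(X)\tau_0$ defines a character $\chi$ of $\ff$. If $\sigma_0\neq0$ solves $X(\sigma_0)=\chi(X)\sigma_0$, then $\sigma_0\tau_0$ extends from $\mathsf F\times\{1\}$ to a parallel tractor. Its scale is a non-zero constant multiple of $\sigma_0X_3$.
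\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hol}]
Suppose that $\hol\neq\fg$. By Theorem \ref{T:main}, Lemma \ref{L:hol} applies. Since $\ddot Y\equiv-X_3$, the function in Proposition \ref{P:abn}(b) is $\eta=-\sigma_0e^{\int m}$. Hence
\begin{align}\label{E:Ric}
\dot\psi+\psi^2+\tfrac1{10}P_2=0,\qquad\psi:=\chi(v)+m .
\end{align}

\framebox{$\rS$}: Here $\chi=0$. By \eqref{E:P2S}, the left side of \eqref{E:Ric} is $-\frac35s\neq0$.

\framebox{$\rF_k$}: Here $\chi(X_2)=0$, so $\psi=\psi_0-\frac12\lambda$ with $\psi_0$ constant. By \eqref{E:P2F}, we need $\psi_0=-\frac15(k+2)$ and $\psi_0^2=\frac1{20}(k^2+2k+5)$. This gives $(k-3)^2=0$, which is excluded.

\framebox{$\rJ,\rL,\rH$}: Use the parameter $s$ and the field $\varphi Y$, as in \eqref{E:beam}. Its second derivative is $-X_3/\varphi$ modulo lower terms, so $\eta=-\sigma_0\varphi\,e^{-\int h/2}$. By \eqref{E:h} and \eqref{E:P2h}, $\psi=\eta'/\eta$ is a polynomial of degree at most one divided by $\varphi$, and
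\[
\psi'+\psi^2=\tfrac15h'+\tfrac1{20}h^2 .
\]
\begin{itemize}
\item For $\rJ_{a,b,c}$, write $\psi=\frac{\mu_1}s+\frac{\mu_2}{s-1}$ and $\mu_3=1-\mu_1-\mu_2$. The equation says that $20(\mu_1\mu_2,\mu_1\mu_3,\mu_2\mu_3)=(ab,ac,bc)$. As $abc\neq0$, we get $(\mu_1,\mu_2,\mu_3)=\pm(a,b,c)/\sqrt{20}$. Summing gives $1=\pm4/\sqrt{20}$.
\item For $\rL_a$, write $\psi=\frac\mu s+\nu$. Then $20\nu^2=1$, $20\mu\nu=a$ and $20(\mu^2-\mu)=a^2-4a$. So $\mu=a\nu$, and $a\neq0$ forces $\nu=\frac15$.
\item For $\rH$, write $\psi=\mu+\nu s$. Then $20\nu^2=1$, $\mu=0$ and $\nu=\frac15$.
\end{itemize}
Each case is contradictory.
\end{proof}

Combining Theorem \ref{T:hol} with the multiply-transitive results of \cite[\S7]{The2022}, whose labels we use, gives:

\begin{cor}
A homogeneous $(2,3,5)$-distribution has $\hol\neq\fg$ if and only if it is almost-Einstein, if and only if it is flat or its complexification is $\sfN.7_c$ or $\sfD.6_0$.
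\end{cor}

\section{Intransitive symmetry algebras}

Finally, we drop the assumption of homogeneity. The family in (c) below goes back to Cartan \cite{Car1910}, and was studied by Willse \cite{Wil2014}. We show that it is the only intransitive one with isotropy.

\begin{theorem}\label{T:intrans}
Let $\cD$ be a real or complex $(2,3,5)$-distribution on $M$. At each point $o$ of an open dense subset of $M$, one of the following holds:
\begin{enumerate}
\item[(a)] the isotropy is zero;
\item[(b)] $\cD$ is multiply-transitive;
\item[(c)] $\cD$ is locally equivalent to $z'=q^2+r(x)y^2$, $\dim\sym(\cD)=6$, and the orbits are hypersurfaces.
\end{enumerate}
\end{theorem}

\begin{proof}
We may pass to smaller open sets freely. So assume that the germs of symmetries at all points form one Lie algebra $\fs$, with orbits of constant dimension. Suppose that $\fs$ is intransitive, with isotropy $\fs^0_o\neq0$. Then $\cD$ is not flat on any open set, so by (F2) we may assume that $\fs^0_o$ acts faithfully on $\cD_o$ for all $o$.

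\smallskip\noindent{\em Step 1: the orbits are hypersurfaces.}
Let $x$ be an $\fs$-invariant function with $dx\neq0$. Since $\cD$ is bracket-generating, we may assume $dx|_\cD\neq0$. Choose a frame of $\cD$ with $X_1(x)=1$ and $X_2(x)=0$. Then $[\fs,\cD]\subset\langle X_2\rangle$. Hence a non-zero element of $\fs_o^0$ maps $\cD_o$ onto $\langle X_2\rangle$, and $\dim\fs_o^0\leq2$. If $I$ is any invariant function, then $dI$ annihilates this image, so $X_2(I)=0$. It follows that $X_1(I)$ is again invariant. Therefore $X_2,X_3,X_4,X_5$ annihilate all invariant functions. The orbits are thus the level sets of $x$, and $\dim\fs\leq6$.

\smallskip\noindent{\em Step 2: a nilpotent subalgebra.}
We claim that there are a 3-dimensional subspace $W\subset\fs$, an element $Z\in\fs$ and an integral curve $\gamma(x)$ of $\cD$, transverse to the orbits, such that
\begin{align}\label{E:claim}
\begin{gathered}
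{}[W,W]\subset\langle Z\rangle,\qquad[W,Z]=0,\\
W\oplus\langle Z\rangle\text{ is simply-transitive on the orbits,}\qquad X_2\in\ev_{\gamma(x)}(W).
\end{gathered}
\end{align}

\framebox{Case 1}: {\em Some $T\in\fs_o^0$ satisfies $[T,X_2]=X_2$ at $o$.} Then $\ad T$ has eigenvalues $0,1,1,1,2$ on $T_oM$, the last four being those on $\fs/\fs_o^0$. On $\fs_o^0$ it has the eigenvalue $0$, and also $1$ if $\dim\fs_o^0=2$. So $\fs=\langle T\rangle\oplus\fs_1\oplus\langle Z\rangle$, the generalized eigenspaces for $0,1,2$. Let $W$ be a complement of $\fs_1\cap\fs^0_o$ in $\fs_1$.

The zero of $T$ at $o$ is non-degenerate along the orbit, so $T$ vanishes on a curve $\gamma$ transverse to the orbits. The tangent line of $\gamma$ is the kernel of $\ad T$ on $TM$. It lies in $\cD$, because $\ad T$ maps $\cD$ into $\langle X_2\rangle$. Along $\gamma$, the eigenvalue of $\ad T$ on $X_2$ belongs to $\{0,1,2\}$, so it is $1$ by continuity. This proves \eqref{E:claim}.

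\framebox{Case 2}: {\em At every point, the isotropy annihilates $X_2$.} Then $\dim\fs=5$. Replacing $X_1$ by $X_1+u(x)X_2$ replaces $X_4$ by $X_4+uX_5$, and $[X_1,X_4]$ by $u'X_5$ plus terms not involving $u'$. By solving an ODE for $u$ and $\gamma$, we may therefore assume that $[X_1,X_4]\in\langle X_2,X_3,X_4\rangle$ along an integral curve $\gamma(x)$ of $X_1$. Let $N(x)\in\fs$ span the isotropy at $\gamma(x)$.

Suppose that $S(x)\in\fs$ agrees at $\gamma(x)$ with a vector field $V$, for all $x$. Differentiating along $\gamma$ shows that, at $\gamma(x)$,
\[
S'(x)=[X_1,V]-[X_1,S(x)]\equiv[X_1,V]\quad\bmod X_2 .
\]
With $V=0$, faithfulness shows that $N'$ evaluates to a non-zero multiple of $X_2$. Next, $N''$ and $N'''$ evaluate to non-zero multiples of $X_3$ and $X_4$ modulo earlier vectors, and $N''''\in\langle N,N',N'',N'''\rangle$. The bracket of two symmetries induces the Levi bracket up to sign, so $Z:=[N',N'']$ evaluates to a non-zero multiple of $X_5$ modulo $\cD^2$. Thus $N,N',N'',N''',Z$ is a basis of $\fs$, and $V_0:=\langle N,N',N'',N'''\rangle$ is independent of $x$. Since $N$ annihilates $X_2$, we have $[N,N']=aN$. Whether $a$ vanishes depends only on the point of $M$, so we may assume that it vanishes everywhere or nowhere.

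\underline{$a=0$}: Differentiating $[N,N']=0$ gives
\[
[N,N'']=0,\qquad[N,N''']=-Z,\qquad Z'=[N',N''']=-\tfrac12[N,N'''']\in\langle Z\rangle .
\]
So the line $\langle Z\rangle$ is constant and contains $[N(x),V_0]$. Also $[N,Z]=0$ by the Jacobi identity. The elements $N(x)$ span $V_0$, so $[V_0,V_0]\subset\langle Z\rangle$ and $[V_0,Z]=0$. Any complement $W$ of $\langle N(x_0)\rangle$ in $V_0$ satisfies \eqref{E:claim} near $\gamma(x_0)$.

\underline{$a\neq0$}: We show that this cannot occur. Rescale $N$ so that $[N,N']=N$, whence $[N,N'']=N'$. All $N(x)$ lie in $[\fs,\fs]$, and hence so do their derivatives. Thus $\fs$ is perfect, and $\fs\cong\fsl_2\ltimes\bbK^2$. We have $N\notin\bbK^2$, for otherwise $N'\in\bbK^2$ and $[N,N']=0$. So $N'$ acts on $\bbK^2$ with eigenvalues $\pm\frac12$, and a translation conjugates it into $\fsl_2$. Its eigenvector $N$, of eigenvalue $-1$, then lies in $\fsl_2$ too.

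Moving each $\gamma(x)$ within its orbit, we obtain a transverse curve along which the isotropy is $\langle\bE\rangle$ and $X_2$ is represented by $\bH$. This identifies $M$ locally with the product of a homogeneous space and the $x$-line. By invariance under $\bE$, the distribution along the curve is
\[
\langle\bH,\ \partial_x+\beta_1(x)\bF+\beta_2(x)e_+\rangle\quad\bmod\bE .
\]
Here $\beta_1\neq0$ by faithfulness, and we may assume $\beta_2\neq0$ since $\cD$ is bracket-generating. Moving the curve by $\exp(t(x)\bH)$ multiplies $\beta_1/\beta_2$ by $e^{\pm3t}$, so we can make this ratio constant. After reparametrizing $x$, both $\beta_1$ and $\beta_2$ are constant. But then $\partial_x$ is a symmetry, contradicting the invariance of $x$.

\smallskip\noindent{\em Step 3: the Monge form.}
By \eqref{E:claim}, $(x,u,z)\mapsto\exp(u+zZ)\cdot\gamma(x)$ gives coordinates on $M$, with $u\in W$. In them, $\cD$ is spanned by $\partial_x$ and $Y(x)\cdot\partial_u+\theta(x,u)\partial_z$, where $Y(x)\in W$ and $\theta$ is linear in $u$. By the growth condition, $Y,Y',Y''$ is a basis of $W$. Define $\lambda(x)\in W^*$ by $\lambda(Y)=\lambda(Y')=0$ and $\lambda(Y'')=1$, and take $(y,p,q)=(\lambda(u),\lambda'(u),\lambda''(u))$ as coordinates on $W$. On $\cD$ we then have
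\[
dy=p\,dx,\qquad dp=q\,dx,\qquad dz=\theta\,(dq-\lambda'''(u)\,dx).
\]
Subtract from $z$ a quadratic form in $(y,p,q)$ whose $q$-derivative is $\theta$. This gives a Monge equation $z'=F$, with $F$ a quadratic form in $(y,p,q)$ and $F_{qq}\neq0$.

A change of parameter and a rescaling of $y$ remove the terms in $y'''$ and $y''$ from the Euler--Lagrange equation of $F$. The Euler--Lagrange operator is self-adjoint, so it becomes a constant multiple of $y''''+r(x)y$. Hence $F$ is a constant multiple of $q^2+r(x)y^2$, up to a total derivative. Both the constant and the total derivative are absorbed into $z$. By Lemma \ref{L:extra}(b) and Step 1, $\dim\fs=6$.
\end{proof}

In case (c) the isotropy is 2-dimensional, so the root type is $\sfN$ by (F2). With (F3) and Theorem \ref{T:main}, we conclude:

\begin{cor}\label{C:five}
Let $\cD$ be a $(2,3,5)$-distribution on a connected manifold, with at least five linearly independent symmetries. Near each point of an open dense subset, $\cD$ is equivalent to one of:
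\begin{enumerate}
\item the flat model, or a multiply-transitive model from \cite{The2022};
\item a simply-transitive model from Theorem \ref{T:main} or \ref{T:real};
\item $z'=q^2+r(x)y^2$, with an intransitive 6-dimensional symmetry algebra.
\end{enumerate}
In particular, a distribution of constant type $\mathsf{III}$ has at most four symmetries, and in type $\sfN$ the local symmetry algebra at a generic point never has dimension five.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AN2021} A. Agrachev, P. Nurowski, {\it Ants and bracket generating distributions in dimension 5 and 6}, arXiv:2103.01058 (2021).

\bibitem{CS2009} A. \v{C}ap, J. Slov\'ak, {\it Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. {\bf 154}, Amer. Math. Soc., 2009.

\bibitem{Car1910} \'E. Cartan, {\it Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ec. Norm. Sup\'er. (3) {\bf 27} (1910), 109--192.

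\bibitem{DG2013} B. Doubrov, A. Govorov, {\it A new example of a generic 2-distribution on a 5-manifold with large symmetry algebra}, arXiv:1305.7297 (2013).

\bibitem{DZ2013} B. Doubrov, I. Zelenko, {\it Geometry of rank 2 distributions with nonzero Wilczynski invariants and affine control systems with one input}, arXiv:1301.2797 (2013).

\bibitem{Ham2007} M. Hammerl, {\it Homogeneous Cartan geometries}, Arch. Math. (Brno) {\bf 43} (2007), 431--442.

\bibitem{KT2017} B. Kruglikov, D. The, {\it The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. {\bf 723} (2017), 153--215.

\bibitem{Nur2005} P. Nurowski, {\it Differential equations and conformal structures}, J. Geom. Phys. {\bf 55} (2005), 19--49.

\bibitem{SW2017} K. Sagerschnig, T. Willse, {\it The almost Einstein operator for $(2,3,5)$ distributions}, Arch. Math. (Brno) {\bf 53} (2017), 347--370.

\bibitem{Str2009} F. Strazzullo, {\it Symmetry Analysis of General Rank-3 Pfaffian Systems in Five Variables}, Ph.D. dissertation, Utah State University, 2009.

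\bibitem{The2022} D. The, {\it A Cartan-theoretic classification of multiply-transitive $(2,3,5)$-distributions}, arXiv:2205.03387 (2022).

\bibitem{Wil1906} E.J. Wilczynski, {\it Projective Differential Geometry of Curves and Ruled Surfaces}, Teubner, Leipzig, 1906.

\bibitem{Wil2014} T. Willse, {\it Highly symmetric 2-plane fields on 5-manifolds and 5-dimensional Heisenberg group holonomy}, Diff. Geom. Appl. {\bf 33}, suppl. (2014), 81--111.

\bibitem{Wil2019} T. Willse, {\it Homogeneous real $(2,3,5)$ distributions with isotropy}, SIGMA {\bf 15} (2019), 008.

\bibitem{Zel2006} I. Zelenko, {\it Fundamental form and the Cartan tensor of $(2,5)$-distributions coincide}, J. Dyn. Control Syst. {\bf 12} (2006), 247--276.

\bibitem{Zhi2014} M. Zhitomirskii, slides of a talk on homogeneous subsets of the tangent bundle induced by Lie algebras, Warsaw, June 2014.

\bibitem{Zhi2021} M. Zhitomirskii, {\it Normal forms and symmetries for $(2,3,5)$ and $(3,5)$ distributions: 111 years after E.~Cartan's 5 variables paper}, GRIEG seminar slides, 2021.

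\end{thebibliography}
\end{document}
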